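\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title[A dichotomy for stable isomorphism]{A dichotomy for stable isomorphism and strong $\Delta$-equivalence of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleftherakis proved that strongly $\Delta$-equivalent operator algebras with countable approximate identities are stably isomorphic. We determine exactly for which algebras countability can be dropped. Let $A$ be any operator algebra and let $D(A)$ be its $C^*$-algebra of adjointable multipliers. If every bounded increasing sequence in $D(A)$ converges strictly, then each algebra strongly $\Delta$-equivalent to $A$ becomes isomorphic to $A$ after both are tensored with the compact operators on a suitable Hilbert space. Otherwise, for every regular cardinal $\mu$ greater than the density of $A$, there are $2^\mu$ algebras of density $\mu$ strongly $\Delta$-equivalent to $A$, none of which embeds, even as a Banach space, into any stabilisation of another. A $C^*$-algebra satisfies the first alternative iff it is an algebra of compact operators, and a unital algebra does so iff its diagonal is finite dimensional. We also prove the stable isomorphism theorem for every infinite cardinal, without approximate identities.
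\end{abstract}

\maketitle

\section{Introduction}

By an operator algebra we mean a nonzero norm closed subalgebra of some $B(H)$, together with its matrix norms. No approximate identity is assumed. An isomorphism, written $\cong$, is a completely isometric algebra isomorphism. For a set $I$ we put $K_I(A)=A\otimes\cl K(\ell^2(I))$, where $\otimes$ is the spatial tensor product. If $\kappa$ is an infinite cardinal, we call $A$ and $B$ \emph{$\kappa$-stably isomorphic} when $K_\kappa(A)\cong K_\kappa(B)$. This then also holds for all larger cardinals. The case $\kappa=\aleph_0$ is the usual stable isomorphism.

Brown, Green and Rieffel \cite{bgr} showed that strong Morita equivalence and stable isomorphism coincide for $\sigma$-unital $C^*$-algebras. Eleftherakis extended this to nonselfadjoint algebras by means of ternary rings of operators (TROs), that is, subspaces $M\subset B(H,K)$ with $MM^*M\subset M$. We recall his definition and theorem, writing $[\cl S]$ for the \emph{norm closed} linear span of a set $\cl S$.

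\begin{definition}\cite{ele}
A TRO $M\subset B(H,K)$ implements a \emph{strong TRO equivalence} between operator algebras $A\subset B(H)$ and $B\subset B(K)$ if
$$A=[M^*BM],\qquad B=[MAM^*].$$
Two operator algebras are \emph{strongly $\Delta$-equivalent} if they have strongly TRO equivalent isomorphic copies.
\end{definition}

\begin{theorem}\label{old}\cite[Theorem 3.2]{ele}
If $A$ and $B$ are strongly $\Delta$-equivalent and have countable approximate identities, then $K_{\bb N}(A)$ and $K_{\bb N}(B)$ are isomorphic as operator spaces. For algebras with contractive approximate identities, such an isomorphism implies strong $\Delta$-equivalence.
\end{theorem}

The later versions of this theorem retain a countability assumption. Eleftherakis and Kakariadis \cite{ek} proved one for operator spaces, which covers the separable and the unital ones. For algebras with contractive approximate identities, stable isomorphism was characterised in \cite[Theorem 3.3]{stable} by the existence of a TRO $M$ as above with $[M^*M]$ and $[MM^*]$ both $\sigma$-unital. Koutsonikos-Kouloumpis \cite[Theorem 5.3]{kk} showed that such TROs give stable isomorphisms implemented by unitaries.

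For dual operator algebras no countability is needed, provided that one stabilises by a large enough cardinal \cite{ep}. In the norm closed setting this fails for some $C^*$-algebras \cite[Theorem 2.7]{bgr}. In the present article we find all operator algebras for which it holds. The answer depends on the $C^*$-algebra $D(A)$ of those multipliers $d$ of the $C^*$-envelope of $A$ for which $d$ and $d^*$ multiply $A$ into itself on both sides. Our main result, Theorem \ref{main}, is the following dichotomy.
\begin{itemize}
\item If bounded increasing sequences in $D(A)$ converge strictly, then every algebra strongly $\Delta$-equivalent to $A$ is $\kappa$-stably isomorphic to $A$ for some $\kappa$.
\item If not, then in each regular density $\mu$ above that of $A$ the equivalence class of $A$ contains $2^\mu$ algebras, the largest possible number, whose stabilisations are pairwise nonisomorphic even as Banach spaces.
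\end{itemize}

The closest earlier results concern frames in Hilbert $C^*$-modules. Li \cite{li} constructed modules without frames. Answering a question from \cite{aaek}, Asadi and Hassanpour-Yakhdani \cite{ah} recently proved that all Hilbert modules over a $C^*$-algebra have frames iff it is an algebra of compact operators. The Gram matrix of the isometries in Section 4 is a variant of their positive definite kernel. Their obstruction concerns module maps over a fixed $C^*$-algebra, whereas ours applies to all operator algebras and to arbitrary bounded linear embeddings. Distinguishing objects built from ladder systems by stationary sets is a method from the theory of almost free groups \cite{em}. Korpalski, Koszmider and Marciszewski \cite{kkm} used it to count the isomorphism types of $C(K)$ spaces.

In Section 2 we use $C^*$-envelopes to prove that strong $\Delta$-equivalence is an equivalence relation on all operator algebras. In Section 3 we prove the stable isomorphism theorem for every infinite $\kappa$, with algebra isomorphisms and without approximate identities. The hypothesis used there is itself an invariant of $\kappa$-stable isomorphism. Section 4 contains the dichotomy and its applications.

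We shall repeatedly use the following fact; see the proof of \cite[Theorem 6.1]{bmp}. All TROs may and will be taken norm closed.

\begin{lemma}\label{ai}
If $M$ is a TRO, then the $C^*$-algebra $[M^*M]$ has an approximate identity $(u_t)$ consisting of contractions of the form $\sum_{i=1}^n m_i^*m_i$ with $m_i\in M$, and $mu_t\to m$ for all $m\in M$.
\end{lemma}

Every operator algebra $A$ has a $C^*$-envelope $C^*_e(A)$. This is a $C^*$-algebra generated by a copy of $A$, such that the $C^*$-algebra generated by any other copy maps onto it by a $*$-homomorphism fixing $A$ \cite[Proposition 4.3.5]{bm}. Consequently a representation of $C^*_e(A)$ which is completely isometric on $A$ is faithful. We write $\dens A$ for the least cardinality of a dense subset of $A$, $A^*$ for the set of adjoints, and $e_{ij}$ for the matrix units of $\cl K(\ell^2(I))$.

\section{Strong $\Delta$-equivalence without approximate identities}

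For an operator algebra $A\subset B(H)$, define the unital $C^*$-algebra
$$D_H(A)=\{d\in B(H): dA\cup d^*A\cup Ad\cup Ad^*\subset A\}.$$
Its elements multiply $A^*$, and hence $C^*(A)$, into itself on both sides.

We call $A$ \emph{nondegenerate} if $C^*(A)$ acts nondegenerately on $H$. In that case $D_H(A)$ is a strictly closed subalgebra of the multiplier algebra of $C^*(A)$. A bounded net $(d_t)$ in $D_H(A)$ converges strictly iff $(d_tx)$ and $(d_t^*x)$ are norm Cauchy for each $x\in A\cup A^*$.

\begin{definition}
We say that $A\subset B(H)$ is in \emph{standard position} if it is nondegenerate and $C^*(A)$ is its $C^*$-envelope. We then write $D(A)=D_H(A)$. A closed ideal $J$ of $D(A)$ is \emph{strictly dense} if $[JC^*_e(A)]=C^*_e(A)$.
\end{definition}

An isomorphism $A\cong B$ extends to the $C^*$-envelopes and their multiplier algebras. So $D(A)$ and its strict topology depend only on $A$.

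\begin{lemma}\label{basic}
Let $M$ implement a strong TRO equivalence between $A\subset B(H)$ and $B\subset B(K)$. Put $E=C^*(A)$ and $F=C^*(B)$. Then:
\begin{enumerate}[\rm(i)]
\item $M^*M\subset D_H(A)$, and the net of Lemma \ref{ai} satisfies $u_tx\to x$ and $xu_t\to x$ for all $x\in E$. The same holds for $MM^*$, $B$ and $F$.
\item $[MA]=[BM]$, $[AM^*]=[M^*B]$ and $[ME]=[FM]$. Also $F=[MEM^*]$ and $E=[M^*FM]$.
\item $M^*D_K(B)M\subset D_H(A)$ and $MD_H(A)M^*\subset D_K(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $A=[M^*BM]$ and Lemma \ref{ai}. It gives $[MA]=[MM^*BM]=[BM]$, and likewise $[AM^*]=[M^*B]$. Taking adjoints in the latter, $[MA^*]=[B^*M]$. Since $E$ and $F$ are spanned by words in $A\cup A^*$ and $B\cup B^*$, we get $[ME]=[FM]$. Hence $[MEM^*]=[FMM^*]=F$, and symmetrically for $E$.

If $d\in D_K(B)$, then $M^*dMA\subset[M^*dBM]\subset A$ and $AM^*dM\subset[M^*BdM]\subset A$. This and symmetry prove (iii).
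\end{proof}

The next lemma uses induced representations, as do \cite[Section 2]{ele} and \cite[Section 3]{ek}.

\begin{lemma}\label{induce}
Let $A,B,M,E,F$ be as in Lemma \ref{basic}.
\begin{enumerate}[\rm(i)]
\item If $E$ is the $C^*$-envelope of $A$, then $F$ is the $C^*$-envelope of $B$.
\item Every copy of $A$ in standard position is strongly TRO equivalent to a copy of $B$ in standard position.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:E\to B(H')$ be a nondegenerate representation which is completely isometric on $A$. It extends to a $*$-representation $\bar\pi$ of $D_H(A)$ by $\bar\pi(d)\pi(x)=\pi(dx)$. The space $Z=[ME]=[FM]$ is a right Hilbert $E$-module. On $K'=Z\otimes_\pi H'$ we have the nondegenerate representation $\sigma(y)(z\otimes h)=yz\otimes h$ of $F$.

For $m\in M$, the formula $\rho(m)\pi(x)h=mx\otimes h$ defines an operator $H'\to K'$ of norm at most $\|m\|$, with adjoint $z\otimes h\mapsto\pi(m^*z)h$. For $m,n,r\in M$, $x\in E$ and $y\in F$, these formulas give
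\begin{equation}\label{rho}
\begin{aligned}
\rho(m)^*\rho(n)&=\bar\pi(m^*n), &\rho(m)\rho(n)^*\rho(r)&=\rho(mn^*r),\\
\rho(m)\pi(x)\rho(n)^*&=\sigma(mxn^*), &\rho(m)^*\sigma(y)\rho(n)&=\pi(m^*yn).
\end{aligned}
\end{equation}

Let $b\in M_k(B)$, and let $R$ be the direct sum of $k$ copies of a finite contractive row over $M$. The first identity in (\ref{rho}) gives $\|\rho(R)\|\leq1$. As $R^*bR$ has entries in $A$,
$$\|RR^*bRR^*\|\leq\|R^*bR\|=\|\rho(R)^*\sigma(b)\rho(R)\|\leq\|\sigma(b)\|.$$
By Lemma \ref{basic}(i) the rows can be chosen so that $RR^*bRR^*\to b$. Thus $\sigma$ is completely isometric on $B$. By (\ref{rho}), the TRO $[\rho(M)]$ implements a strong TRO equivalence between $\pi(A)$ and $\sigma(B)$.

(i) Exchange the roles of $A$ and $B$, and start from a representation $\sigma$ of $F$ obtained from a faithful nondegenerate representation of $C^*_e(B)$. The induced representation of $E$ is completely isometric on $A$, so it is faithful. By (\ref{rho}), $\sigma(y)=0$ then implies $M^*yM=0$, whence $y=0$. So $F\to C^*_e(B)$ is injective.

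(ii) Apply the construction to the canonical map $\pi$ from $E$ onto the $C^*$-algebra generated by the given copy. By (i), $\sigma(B)$ is in standard position.
\end{proof}

\begin{theorem}\label{equiv}
Strong $\Delta$-equivalence is an equivalence relation on the class of all operator algebras. If $A$ and $B$ are strongly $\Delta$-equivalent, then they have copies in standard position and an implementing TRO $M$ such that $[M^*M]$ and $[MM^*]$ are strictly dense ideals of $D(A)$ and $D(B)$.
\end{theorem}

\begin{proof}
Reflexivity and symmetry are clear. Suppose that $B$ is strongly $\Delta$-equivalent to both $A$ and $C$. Put $B$ in standard position. By Lemma \ref{induce}(ii) we may assume that $M$ implements an equivalence from $A$ to $B$, and $N$ one from $B$ to $C$. As in \cite[Theorem 2.1]{ele}, put $T=[ND(B)M]$. This is a TRO because $MM^*$ and $N^*N$ lie in $D(B)$. Moreover $[TAT^*]=[NBN^*]=C$ and $[T^*CT]=[M^*BM]=A$.

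For the second assertion, put $A$ and $B$ in standard position by Lemma \ref{induce}, with an implementing TRO $M_0$. Let $M=[D(B)M_0D(A)]$. By Lemma \ref{basic}(iii), $[M^*M]$ and $[MM^*]$ are ideals of $D(A)$ and $D(B)$. Hence $M$ is a TRO, and it still implements the equivalence. The ideals are strictly dense by Lemma \ref{basic}(i).
\end{proof}

\section{Stable isomorphisms for arbitrary cardinals}

In this section $\kappa$ is an infinite cardinal.

\begin{definition}
Let $A\subset B(H)$ be nondegenerate. A \emph{$\kappa$-partition of unity} is a family of at most $\kappa$ positive elements of $D_H(A)$ whose finite sums are contractions and converge strictly to $1$. An operator algebra $A$ is \emph{$\kappa$-paracompact} if every strictly dense ideal of $D(A)$ contains a $\kappa$-partition of unity.
\end{definition}

Our version of Theorem \ref{old} is the following.

\begin{theorem}\label{stab}
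Let $A$ and $B$ be operator algebras.
\begin{enumerate}[\rm(i)]
\item If $A$ and $B$ are $\kappa$-stably isomorphic, then they are strongly $\Delta$-equivalent.
\item Suppose that $A$ is $\kappa$-paracompact. Then $B$ is $\kappa$-stably isomorphic to $A$ iff $B$ is strongly $\Delta$-equivalent to $A$ and $\kappa$-paracompact.
\item If $C^*_e(A)$ is $\sigma$-unital, then $A$ is $\aleph_0$-paracompact. This is the case if $A$ is separable or has a countable approximate identity.
\end{enumerate}
\end{theorem}

We shall use the following observation. If $(s_t)$ is an increasing net of positive contractions in $D_H(A)$, then
\begin{equation}\label{dini}
s_t\to1\text{ strictly}\iff \inf_t\|x^*(1-s_t)x\|=0\ \text{ for all }x\in C^*(A).
\end{equation}
Indeed, $\|x^*(1-s_t)x\|$ decreases and dominates $\|(1-s_t)x\|^2$.

\begin{lemma}\label{frame}
Let $M$ implement a strong TRO equivalence between nondegenerate algebras $A$ and $B$. If $[M^*M]$ contains a $\kappa$-partition of unity, then it contains one of the form $(m_i^*m_i)_{i<\kappa}$ with $m_i\in M$.
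\end{lemma}

\begin{proof}
Let $q\in[M^*M]$ be positive. The elements $q^{1/2}u_tq^{1/2}$ are finite sums of elements $m^*m$ with $m\in M$. They are dominated by $q$ and converge to $q$. Subtracting one of them and repeating, we write $q=\sum_{n=1}^\infty m_n^*m_n$ in norm. Do this for every member of the partition and apply (\ref{dini}). We index the resulting family by $\kappa$, adding zeros if necessary.
\end{proof}

The next criterion holds for all pairs of operator algebras. For $\kappa=\aleph_0$, the implication (ii)$\Rightarrow$(i) is essentially known \cite{brown,ek,kk}, and with contractive approximate identities so is the converse \cite{stable}.

\begin{theorem}\label{crit}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ and $B$ are $\kappa$-stably isomorphic.
\item $A$ and $B$ have nondegenerate copies which are strongly TRO equivalent through a TRO $M$ such that $[M^*M]$ and $[MM^*]$ both contain $\kappa$-partitions of unity.
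\end{enumerate}
In {\rm(ii)} the copies can be taken in standard position.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Put $A\subset B(H)$ in standard position. The operators $h\mapsto h\otimes\xi$, for $\xi\in\ell^2(\kappa)$, form a TRO implementing an equivalence between $A$ and $\cl A=K_\kappa(A)$. By Lemma \ref{induce}(i), $\cl A$ is in standard position. The same applies to $B$. So an isomorphism $\theta:K_\kappa(B)\to\cl A$ extends to the envelopes and their multipliers.

We obtain two systems of matrix units in $D(\cl A)$,
$$g_{ij}=1\otimes e_{ij},\qquad f_{ij}=\theta(1\otimes e_{ij}),$$
with $\sum_ig_{ii}=\sum_if_{ii}=1$ strictly. Put $g=g_{00}$ and $f=f_{00}$. The algebras $g\cl Ag\cong A$ and $f\cl Af\cong B$ generate the corners $gC^*(\cl A)g\cong C^*_e(A)$ and $fC^*(\cl A)f\cong C^*_e(B)$. So they are in standard position on the ranges of $g$ and $f$.

The TRO $M=fD(\cl A)g$ satisfies $M(g\cl Ag)M^*\subset f\cl Af$ and $M^*(f\cl Af)M\subset g\cl Ag$. For its elements $m_i=f_{0i}g$ and $n_i=fg_{i0}$ we have, strictly,
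$$\sum_im_i^*m_i=g,\qquad \sum_in_in_i^*=f.$$
Thus every $a\in g\cl Ag$ is a norm limit of finite sums $\sum_{i,j}m_i^*(m_iam_j^*)m_j$. Therefore $g\cl Ag=[M^*(f\cl Af)M]$. The other equality follows in the same way from the $n_i$.

(ii)$\Rightarrow$(i). Let $A\subset B(H)$ and $B\subset B(K)$ be the given copies. By Lemma \ref{basic},
$$L_0=\begin{pmatrix}A&[AM^*]\\ [MA]&B\end{pmatrix}\subset B(H\oplus K)$$
is a nondegenerate operator algebra. The algebra $D_{H\oplus K}(L_0)$ contains the projections $p_0,q_0$ onto $H,K$, and it contains $M$, placed in the lower left corner. Choose $(m_i)_{i<\kappa}$ by Lemma \ref{frame}. The first row of an element of $L_0\cup L_0^*$ has entries in $A$, $[AM^*]$, $A^*$ or $[A^*M^*]$. Hence $\sum_im_i^*m_i=p_0$ strictly with respect to $L_0$.

Put $L=K_\kappa(L_0)$, $p=p_0\otimes1$, $q=q_0\otimes1$ and $\cl D=D_{(H\oplus K)\otimes\ell^2(\kappa)}(L)$. Choose isometries $(t_i)_{i<\kappa}$ on $\ell^2(\kappa)$ with $\sum_it_it_i^*=1$ strongly. For finite $G\subset\kappa$ let $V_G=\sum_{i\in G}m_i\otimes t_i\in\cl D$. Then $V_G^*V_G=\sum_{i\in G}m_i^*m_i\otimes1\leq p$. For $x\in L\cup L^*$,
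$$\|V_Gx\|^2\leq\|x\|\,\Big\|\sum_{i\in G}(m_i^*m_i\otimes1)x\Big\|,\qquad
\|V_G^*x\|\leq\Big\|\sum_{i\in G}(1\otimes t_it_i^*)x\Big\|.$$
The sums on the right are partial sums of unconditionally norm convergent series. By the Cauchy criterion, $(V_G)$ converges strictly to some $V\in\cl D$. We have $V^*V=p$ and $VV^*\leq q$.

We finish by Pe{\l}czy\'nski's decomposition method. Write $\sim$ for Murray--von Neumann equivalence of projections in matrices over $\cl D$. Since $\cl D$ contains $1\otimes B(\ell^2(\kappa))$, we have $p\sim p\oplus p$. With $r=q-VV^*$,
$$q\sim p\oplus r\sim p\oplus p\oplus r\sim p\oplus q.$$
The same argument for $M^*$ gives $p\sim q\oplus p$. So there is $U\in\cl D$ with $U^*U=p$ and $UU^*=q$. Conjugation by $U$ maps $pLp=K_\kappa(A)$ onto $qLq=K_\kappa(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Part (i) is contained in Theorem \ref{crit}.

(ii) If $A$ and $B$ are strongly $\Delta$-equivalent and $\kappa$-paracompact, then the TRO of Theorem \ref{equiv} satisfies condition (ii) of Theorem \ref{crit}. So they are $\kappa$-stably isomorphic.

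Conversely, let $A$ and $B$ be $\kappa$-stably isomorphic. Take $M$ from Theorem \ref{crit}, in standard position, and let $E,F$ be the envelopes. By Lemma \ref{frame} there are $n_i\in M$, $i<\kappa$, such that $(n_in_i^*)$ is a partition of unity for $B$. Let $J$ be a strictly dense ideal of $D(B)$, and let $J'$ be the closed ideal of $D(A)$ generated by $M^*JM$. By Lemma \ref{basic}, $MJ'M^*\subset J$ and
$$[J'E]\supset[M^*JME]=[M^*JFM]=[M^*FM]=E.$$
Hence $J'$ contains a $\kappa$-partition of unity $(q_j)$. For $y\in F$ we have $n_i^*y\in[EM^*]$, so $\sum_jn_iq_jn_i^*y=n_in_i^*y$. By (\ref{dini}), $(n_iq_jn_i^*)_{i,j}$ is a $\kappa$-partition of unity in $J$. Thus $B$ is $\kappa$-paracompact.

(iii) We follow the argument of \cite[Lemma 2.3]{brown}. Let $E=C^*_e(A)$, let $h\in E$ be positive with $[hE]=E$, and let $J$ be a strictly dense ideal. Put $s_0=0$. Given $0\leq s_n\leq1$ in $J$, put $r=(1-s_n)^{1/2}$ and choose a positive contraction $u\in J$ with $\|(1-u)rh\|<1/(n+1)$. Let $s_{n+1}=s_n+rur$. Then
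$$1-s_{n+1}=r(1-u)r\geq0,\qquad \|(1-s_{n+1})h\|<1/(n+1).$$
So $(s_{n+1}-s_n)_n$ is a partition of unity in $J$.

If $A$ is separable, so is $E$. If $(a_n)$ is an approximate identity of $A$ with nonzero terms, put
$$h=\sum_n2^{-n}\|a_n\|^{-2}(a_n^*a_n+a_na_n^*).$$
The closed right ideal $[hE]$ contains all $a_n$ and $a_n^*$. So it contains $A\cup A^*$ and equals $E$.
\end{proof}

\begin{corollary}\label{sep}
Suppose that each of $A$ and $B$ is separable or has a countable approximate identity. Then $A$ and $B$ are strongly $\Delta$-equivalent iff $K_{\bb N}(A)\cong K_{\bb N}(B)$ as operator algebras.
\end{corollary}

Operator algebras with contractive approximate identities which are isomorphic as operator spaces are isomorphic as operator algebras \cite[4.5.13]{bm}. So Theorem \ref{stab} contains both halves of Theorem \ref{old}. In general the two notions of stable isomorphism differ. Let $A=\bb Ce$, where $e$ is an idempotent of norm $2$. Then $K_{\bb N}(A)$ and $K_{\bb N}(\bb C)$ are isomorphic as operator spaces. They are not isomorphic as operator algebras, since $\|xy\|\leq\frac12\|x\|\|y\|$ in the former. By Corollary \ref{sep}, $A$ is not strongly $\Delta$-equivalent to $\bb C$.

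\section{The dichotomy}

\begin{definition}
An operator algebra $A$ is \emph{order continuous} if every increasing sequence of positive contractions in $D(A)$ converges strictly.
\end{definition}

\begin{theorem}\label{main}
Let $A$ be an operator algebra.
\begin{enumerate}[\rm(i)]
\item If $A$ is order continuous, then every operator algebra $B$ strongly $\Delta$-equivalent to $A$ is $\kappa$-stably isomorphic to $A$, where $\kappa=\max\{\dens A,\dens B\}$.
\item Suppose that $A$ is not order continuous, and let $\mu>\dens A$ be a regular cardinal. Then there are operator algebras $B_\xi$, for $\xi\in\{0,1\}^\mu$, of density $\mu$ and strongly $\Delta$-equivalent to $A$, with the following property. For every set $I$ and all $\xi\neq\eta$, the Banach space $B_\xi$ is isomorphic to no subspace of $K_I(B_\eta)$ and to no subspace of $K_I(A)$. If $A$ is a $C^*$-algebra, so are the $B_\xi$.
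\end{enumerate}
In particular, $A$ is order continuous iff every algebra strongly $\Delta$-equivalent to $A$ is $\kappa$-stably isomorphic to $A$ for some $\kappa$.
\end{theorem}

The cardinal in (i) cannot be lowered in general, as $A=\bb C$ and $B=\cl K(\ell^2(\kappa))$ show. The number $2^\mu$ in (ii) is maximal, because an operator algebra of density $\mu$ is determined by the matrix norms on a dense $\bb Q(i)$-subalgebra of cardinality $\mu$. For separable $A$, the bound $\mu>\dens A$ is sharp by Corollary \ref{sep}. We do not determine the number of stable isomorphism classes in singular densities, or in uncountable densities $\mu\leq\dens A$.

Part (i) follows from Theorem \ref{stab}(ii) and the next lemma.

\begin{lemma}\label{oc}
Let $A$ be order continuous. Then $A$ is $\kappa$-paracompact for all $\kappa\geq\dens A$, and every algebra strongly $\Delta$-equivalent to $A$ is order continuous.
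\end{lemma}

\begin{proof}
Every increasing net of positive contractions in $D(A)$ converges strictly. Otherwise we could extract from it an increasing sequence which is not strictly Cauchy.

Let $J$ be a strictly dense ideal. Consider a family $(q_i)$ of nonzero positive elements of $J$ whose finite sums are contractions. For $x\in A\cup A^*$ the series $\sum_iq_ix$ converges in norm, so only countably many $q_ix$ are nonzero. Each $q_i$ is nonzero on some member of a fixed dense subset of $A\cup A^*$. Hence the family has at most $\dens A$ terms.

By transfinite recursion there is therefore such a family to which no further term can be added. Let $s\in D(A)$ be its sum. For each positive contraction $u\in J$, the element $(1-s)^{1/2}u(1-s)^{1/2}$ lies in $J$ and is dominated by $1-s$, so it is zero. Letting $u$ run through an approximate identity of $J$ gives $s=1$. This proves the first assertion.

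Now let $M$ implement an equivalence between $A$ and $B$, both in standard position, with envelopes $E$ and $F$. Let $(s_n)$ be an increasing sequence of positive contractions in $D(B)$. For $m\in M$, the sequence $(m^*s_nm)$ is bounded and increasing in $D(A)$, so it converges strictly. Thus, for $x\in E$,
$$\|(s_n-s_k)mx\|^2\leq\|x^*m^*(s_n-s_k)mx\|\to0\qquad(n\geq k\to\infty).$$
Since $F=[MEM^*]$, the sequence $(s_n)$ converges strictly.
\end{proof}

For the proof of (ii) we fix $A\subset B(H)$ in standard position, not order continuous, and a regular cardinal $\mu>\dens A$. In particular $\mu$ is uncountable. We use three facts about stationary subsets of $\mu$ \cite[Chapter 8]{jech}.
\begin{itemize}
\item A union of fewer than $\mu$ nonstationary sets is nonstationary.
\item (Fodor) A function $\beta$ on a stationary set with $\beta(\delta)<\delta$ for all $\delta$ is constant on a stationary subset.
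\item (Solovay) The set $W$ of ordinals $\delta<\mu$ of cofinality $\omega$ is a disjoint union of $\mu$ stationary sets.
\end{itemize}

There are an increasing sequence $(s_k)$ of positive contractions in $D(A)$ and an element $a\in A\cup A^*$ of norm one such that $(s_ka)$ is not Cauchy. Choose $\epsilon>0$ and indices $k_1<l_1<k_2<l_2<\cdots$ with $\|(s_{l_n}-s_{k_n})a\|\geq\epsilon$. The positive elements $d_n=(s_{l_n}-s_{k_n})^{1/2}$ of $D(A)$ satisfy
\begin{equation}\label{dn}
\sum_{n\geq1}d_n^2\leq1,\qquad \|d_na\|\geq\epsilon\quad(n\geq1).
\end{equation}
Put $d_0=(1-\sum_{n\geq1}d_n^2)^{1/2}\in B(H)$, where the sum is taken strongly. This operator need not belong to $D(A)$.

For each $\delta\in W$, fix ordinals $\delta(1)<\delta(2)<\cdots$ with supremum $\delta$, and put $\delta(0)=\delta$. Let $K=H\otimes\ell^2(\mu\times\{0,1,2,\dots\})$, and let $v_{\gamma,n}:H\to K$ be the isometry onto the summand indexed by $(\gamma,n)$. The strongly convergent sums
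$$y_\delta=\sum_{n\geq0}v_{\delta(n),n}\,d_n\qquad(\delta\in W)$$
are isometries from $H$ to $K$. For $S\subset W$ define
$$\cl G_S=\{v_{\gamma,n}:\gamma<\mu,\ n\geq1\}\cup\{y_\delta:\delta\in S\},\qquad B_S=[\cl G_SA\cl G_S^*].$$

\begin{lemma}\label{BS}
$B_S$ is an operator algebra of density $\mu$ which is strongly TRO equivalent to $A$. It is selfadjoint if $A$ is.
\end{lemma}

\begin{proof}
For $n\geq1$ and distinct $\delta,\delta'\in W$ we have
\begin{equation}\label{gram}
v_{\gamma,n}^*y_\delta=\begin{cases}d_n&\text{if }\delta(n)=\gamma,\\0&\text{otherwise,}\end{cases}
\qquad\quad y_\delta^*y_{\delta'}=\sum_{k\geq1,\ \delta(k)=\delta'(k)}d_k^2.
\end{equation}
The last sum is finite, because the two sequences have different suprema. So $\cl G_S^*\cl G_S\subset D(A)$. It follows that $M=[\cl G_SD(A)]$ is a TRO, that $B_S=[MAM^*]$ is an algebra, and that $M^*B_SM\subset A$. Since $b=g^*(gbg^*)g$ for $b\in A$ and $g\in\cl G_S$, we get $[M^*B_SM]=A$.

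Clearly $\dens B_S\leq\mu$. Equality holds because the subspaces $v_{\gamma,1}Av_{\gamma,1}^*$ are nonzero and act on mutually orthogonal summands. The last assertion is clear.
\end{proof}

\begin{lemma}\label{noembed}
Let $S,T\subset W$ and suppose that $S\setminus T$ is stationary. Then for no set $I$ is the Banach space $B_S$ isomorphic to a subspace of $K_I(B_T)$.
\end{lemma}

\begin{proof}
Replacing $A$ by $A^*$ replaces $B_S$ and $K_I(B_T)$ by their sets of adjoints, which does not affect the assertion. So we may assume that $a\in A$. Suppose that $\theta:B_S\to K_I(B_T)$ is linear and that, for some $c>0$,
$$c\|x\|\leq\|\theta(x)\|\leq\|x\|\qquad(x\in B_S).$$
Each element of $K_I(B_T)$ is supported on a countable subset of $I$, and $\dens B_S=\mu$. Hence we may assume that $I=\mu$. Write $C=K_\mu(B_T)$.

\smallskip
\emph{Step 1: a filtration of $C$.} For $\gamma<\mu$ put
\begin{align*}
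\cl G^\gamma&=\{v_{\beta,n}:\beta<\gamma,\ n\geq1\}\cup\{y_\delta:\delta\in T,\ \delta<\gamma\},\\
C_\gamma&=[\,gbg'^*\otimes e_{ij}: g,g'\in\cl G^\gamma,\ b\in A,\ i,j<\gamma\,].
\end{align*}
These spaces increase and have density less than $\mu$. At a limit ordinal $\gamma$, the union of the earlier spaces is dense in $C_\gamma$. Since $\mu$ is regular and uncountable, $C=\bigcup_{\gamma<\mu}C_\gamma$.

Let $p_\gamma$ be the projection of $K$ onto the summands indexed by the pairs $(\beta,n)$ with $\beta<\gamma$. Let $P_\gamma=p_\gamma\otimes\sum_{i<\gamma}e_{ii}$. These projections increase, and $w=P_\gamma wP_\gamma$ for $w\in C_\gamma$. We claim that
\begin{equation}\label{cut}
P_\gamma CP_\gamma\subset C_\gamma\qquad\text{whenever }\gamma\notin T.
\end{equation}
It suffices to show that $p_\gamma g$ lies in the span of $\cl G^\gamma D(A)$ for each $g\in\cl G_T$. This is clear for $g=v_{\beta,n}$, and for $g=y_\delta$ with $\delta<\gamma$. In the remaining case $g=y_\delta$ with $\delta>\gamma$. Then $p_\gamma y_\delta$ is the sum of the terms $v_{\delta(n),n}d_n$ with $n\geq1$ and $\delta(n)<\gamma$, and there are only finitely many of them. This proves (\ref{cut}).

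\smallskip
\emph{Step 2: pressing down.} Put $z=v_{0,1}$. For $\delta\in S\setminus T$ define the contractions
$$x_\delta=y_\delta az^*\in B_S,\qquad w_\delta=\theta(x_\delta)\in C.$$
Fix in each $C_\beta$ a dense subset of cardinality less than $\mu$. By (\ref{cut}), $P_\delta w_\delta P_\delta\in C_\delta$. As $\delta$ is a limit ordinal, this element is within $c\epsilon/4$ of a member of the chosen subset of $C_{\beta(\delta)}$, for some $\beta(\delta)<\delta$. By Fodor's lemma, $\beta(\delta)$ is constant on a stationary set. That set is divided into fewer than $\mu$ pieces according to the approximating member. So there are a stationary set $S_0\subset S\setminus T$ and an element $w\in C$ with
\begin{equation}\label{close}
\|P_\delta w_\delta P_\delta-w\|<c\epsilon/4\qquad(\delta\in S_0).
\end{equation}

For each $n\geq1$, Fodor's lemma also gives $\nu_n<\mu$ such that $\{\delta\in S_0:\delta(n)=\nu_n\}$ is stationary. For at least one $n$, the set $\{\delta\in S_0:\delta(n)\neq\nu_n\}$ is unbounded in $\mu$. Otherwise all sufficiently large $\delta\in S_0$ would equal $\sup_n\nu_n$. Fix such an $n$ and put $\nu=\nu_n$.

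\smallskip
\emph{Step 3: two estimates.} Let $m\geq1$. By Step 2 and $C=\bigcup_\gamma C_\gamma$, we can choose $\alpha_1<\alpha_2<\dots<\alpha_{2m+1}$ in $S_0$ such that, for $1\leq k\leq2m$,
$$\alpha_k(n)=\nu\iff k\text{ is odd},\qquad\quad w_{\alpha_k}\in C_{\alpha_{k+1}}.$$
Put $x=\sum_{k=1}^{2m}(-1)^{k+1}x_{\alpha_k}$. By (\ref{gram}), $v_{\nu,n}^*xz=m\,d_na$. So (\ref{dn}) gives
\begin{equation}\label{lower}
\|\theta(x)\|\geq c\|x\|\geq cm\epsilon.
\end{equation}

For the upper estimate, write $R_k=P_{\alpha_k}$, $Q_k=R_{k+1}-R_k$ and $b_k=w_{\alpha_k}$. Since $b_k=R_{k+1}b_kR_{k+1}$, we have
$$b_k=Q_kb_k+R_kb_kQ_k+R_kb_kR_k.$$
The signs $(-1)^{k+1}$ add up to zero, and therefore
\begin{align*}
\theta(x)={}&\sum_{k=1}^{2m}(-1)^{k+1}Q_kb_k+\sum_{k=1}^{2m}(-1)^{k+1}R_kb_kQ_k\\
&+\sum_{k=1}^{2m}(-1)^{k+1}(R_kb_kR_k-w).
\end{align*}
The $Q_k$ are mutually orthogonal projections and the $b_k$ are contractions. So each of the first two sums has norm at most $\sqrt{2m}$. By (\ref{close}), the third has norm at most $cm\epsilon/2$. Together with (\ref{lower}), this yields
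$$cm\epsilon/2\leq2\sqrt{2m},$$
which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Split $W$ into disjoint stationary sets $W_{i,j}$, where $i<\mu$ and $j\in\{0,1\}$. For $\xi\in\{0,1\}^\mu$ put $S_\xi=\bigcup_{i<\mu}W_{i,\xi(i)}$ and $B_\xi=B_{S_\xi}$. If $\xi(i)\neq\eta(i)$, then $S_\xi\setminus S_\eta$ contains the stationary set $W_{i,\xi(i)}$. So Lemmas \ref{BS} and \ref{noembed} apply. The assertion about $K_I(A)$ follows, since $b\mapsto v_{0,1}bv_{0,1}^*$ embeds $A$ completely isometrically into each $B_\eta$.
\end{proof}

We now identify the two alternatives in some familiar classes.

\begin{theorem}\label{classes}
\begin{enumerate}[\rm(i)]
\item Every operator algebra consisting of compact operators is order continuous. So is every operator algebra which contains no subspace isomorphic to $c_0$.
\item A $C^*$-algebra is order continuous iff it is isomorphic to a $C^*$-algebra of compact operators.
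\item An operator algebra with an identity of norm one is order continuous iff its diagonal $\Delta(A)=A\cap A^*$ is finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(s_n)$ be an increasing sequence of positive contractions in $D(A)$. A quotient of a $C^*$-algebra of compact operators is again one. So in the first case $A$ has a standard position in which it consists of compact operators. Then $(s_n)$ converges strongly, and hence $(s_nx)$ converges in norm for $x\in A\cup A^*$.

In the second case, $A^*$ contains no copy of $c_0$ either. The series $\sum_n(s_{n+1}-s_n)x$ is weakly unconditionally Cauchy, because all finite sums of the positive operators $s_{n+1}-s_n$ are contractions. Such series converge in any Banach space not containing $c_0$ \cite{bp}.

(ii) A $C^*$-algebra $A$ which is not an algebra of compact operators contains a positive element $h$ whose spectrum has a nonzero accumulation point \cite[4.7.20]{dix}. Choose points $t_n\geq t>0$ of this spectrum, and continuous functions $0\leq f_n\leq1$ with disjoint supports in $(0,\infty)$, such that $f_n(t_n)=1$. The partial sums of $\sum_nf_n(h)$ are increasing contractions. They do not converge strictly, since $\|f_n(h)h\|\geq t$. The converse follows from (i).

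(iii) Here $D(A)=\Delta(A)$, and strict convergence is norm convergence. This settles the finite dimensional case. An infinite dimensional $C^*$-algebra contains a sequence of mutually orthogonal positive elements of norm one, and their partial sums do not converge in norm.
\end{proof}

For $C^*$-algebras, strong $\Delta$-equivalence is Rieffel's strong Morita equivalence \cite[Theorem 2.2]{ele}. So we obtain the exact range of the Brown--Green--Rieffel theorem when countability is dropped.

\begin{corollary}
A nonzero $C^*$-algebra $A$ is an algebra of compact operators iff every $C^*$-algebra strongly Morita equivalent to $A$ is $\kappa$-stably isomorphic to $A$ for some $\kappa$. If it is not, then for every regular $\mu>\dens A$ there are $2^\mu$ $C^*$-algebras of density $\mu$ strongly Morita equivalent to $A$, no two of which are $\kappa$-stably isomorphic for any $\kappa$.
\end{corollary}

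\begin{example}
The algebra $H^\infty$ of the disc has diagonal $\bb C$. So every algebra strongly $\Delta$-equivalent to it is $\kappa$-stably isomorphic to it for some $\kappa$. In contrast, the algebra of convergent sequences is strongly Morita equivalent to $2^{\aleph_1}$ $C^*$-algebras of density $\aleph_1$, no two of which are $\kappa$-stably isomorphic for any $\kappa$.
\end{example}

\begin{example}
Let $A$ and $B$ be the nest algebras of nests $\cl L_1$ and $\cl L_2$ on infinite dimensional Hilbert spaces $H$ and $K$, not necessarily separable. The diagonal $\Delta(A)=\cl L_1'$ is infinite dimensional, so $A$ satisfies the second alternative of Theorem \ref{main}. Its subalgebra $\cl K(A)$ of compact operators satisfies the first.

Suppose that a $*$-isomorphism $\cl L_1''\to\cl L_2''$ maps $\cl L_1$ onto $\cl L_2$. By \cite[Theorem 3.3]{tro} there is a TRO $M$ such that $M^*BM$ and $MAM^*$ span weak* dense subspaces of $A$ and $B$. Since $A$ and $B$ are unital, the approximate identities of $[M^*M]$ and $[MM^*]$ converge strongly to the identity operators. Hence they act as approximate identities on compact operators. As observed in \cite{ele,ek}, it follows that $M$ implements a strong TRO equivalence between $\cl K(A)$ and $\cl K(B)$. By Theorem \ref{main}(i), these algebras are $\kappa$-stably isomorphic for $\kappa=\max\{\dim H,\dim K\}$. For separable $H$ and $K$ this is part of the final example of \cite{ele}.
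\end{example}

\end{document}
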